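# Orthogonal matrices, permutation matrices and adjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that every $n\times n$ orthogonal matrix $U$ can be approximated by a matrix $A=\sum A_\sigma\sigma$, where the $\sigma$ are permutation matrices and the $A_\sigma$ are positive semidefinite with sum $I$. His errors are $O(n^{-1/2}\ln n)$ in each entry and $O(\ln n)$ in the Frobenius norm. We give a short proof that uses only elementary properties of determinants. The coefficients $A_\sigma$ are explicit adjugate matrices, and $A$ coincides with $U$ on a hyperplane. The errors drop to $n^{-1/2}+n^{-1}$ and $2$, and for every $U$ the approximation is the best possible in both norms.

## 1. Introduction and main results

Fix $n\ge 2$ and let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$. A permutation $\sigma$ acts on $\mathbb R^n$ by $\sigma e_i=e_{\sigma(i)}$, which makes the symmetric group $S_n$ a subgroup of the orthogonal group $O_n$. Barvinok [Ba05] showed that every element of $O_n$ is close to an average of permutation matrices, provided that the weights may themselves be matrices. We answer two questions about this result, the second of which he raised.

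- Can the weights be given by a simple algebraic formula?
- Can the error bounds be improved?

### (1.1) Non-commutative convex combinations

We write $B\succeq0$ if $B$ is a real symmetric positive semidefinite matrix. Following [Ba05], we call

$$A=\sum_{\sigma\in S_n}A_\sigma\sigma,\qquad\text{where}\quad A_\sigma\succeq0\quad\text{and}\quad\sum_{\sigma\in S_n}A_\sigma=I, \tag{1.1.1}$$

a *non-commutative convex combination* of permutation matrices. Here all matrices are $n\times n$. For a matrix $B=(\beta_{ij})$, let

$$\|B\|_\infty=\max_{i,j}|\beta_{ij}|\qquad\text{and}\qquad\|B\|_F=\Bigl(\sum_{i,j}\beta_{ij}^2\Bigr)^{1/2}.$$

For a vector $x$, let $\|x\|$ be its Euclidean norm and $\|x\|_\infty$ the largest absolute value of a coordinate.

**(1.2) Theorem.** *For every $U\in O_n$, some matrix $A$ of the form (1.1.1) satisfies*

$$\|U-A\|_\infty\le\frac1{\sqrt n}+\frac1n\qquad\text{and}\qquad\|U-A\|_F\le2.$$

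### (1.3) Discussion

The main result of [Ba05], Theorem 1.3 there, is the same statement with the bounds $cn^{-1/2}\ln n$ and $c\ln n$. It follows from Theorem 1.2 with $c=2/\ln2$. (The assumption $n\ge2$ is implicit in [Ba05], since $\ln 1=0$.)

Barvinok's proof compares the sorted coordinates of a Gaussian vector $x$ with those of $Ux$, and rests on concentration inequalities for order statistics. Sharper estimates for sorted Gaussian samples are now available, see [BL19] and [BF20], but we know of no earlier proof of the theorem that avoids such estimates. We replace them with an identity.

### (1.4) Agreement on a hyperplane

Let $v=(1,\dots,1)$, viewed as a column, and let $H=v^\perp$. As noted in [Ba05], every matrix (1.1.1) satisfies $Av=v$. So we have no control over $A$ in the direction of $v$. On $H$, however, we can match $U$ exactly.

**(1.5) Theorem.** *For every $U\in O_n$, some matrix $A$ of the form (1.1.1) satisfies*

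$$Ax=Ux\qquad\text{for all}\quad x\in H.$$

### (1.6) Discussion

We keep one idea from [Ba05]: the weight $A_\sigma$ should be built from matrices $xx^T$ for which $U^{-1}x$ resembles $\sigma^{-1}x$. In [Ba05] the vectors $x$ are random. Here each $\sigma$ gets a single vector, the axis of a certain orthogonal transformation. The adjugate matrix finds this axis and also gives it the right weight.

To add up the weights, we average minors over $S_n$. This technique is known. Marcus, Spielman and Srivastava [MSS15] showed that certain determinants have the same average over $S_n$ as over the orthogonal group of $H$. Hall, Puder and Sawin [HPS18] computed related averages through exterior powers. Our Lemma 2.2 is a consequence of Steinberg's theorem [St68, §14] that the exterior powers of $H$ are irreducible and pairwise non-isomorphic representations of $S_n$. We need much less than that theorem and prove the lemma directly. No result from the references is used in the proofs below.

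Section 2 contains the facts about adjugates. Theorem 1.5 is proved in Section 3 and Theorem 1.2 in Section 4. Section 5 shows that the approximation is optimal and adds two remarks.

## 2. Adjugate matrices

The *adjugate* $\operatorname{adj}M$ of an $n\times n$ matrix $M$ is the transpose of its matrix of cofactors. Thus each entry of $\operatorname{adj}M$ is an alternating multilinear function of $n-1$ of the columns of $M$. We have $\operatorname{adj}I=I$ and $\operatorname{adj}(TMT^{-1})=T(\operatorname{adj}M)T^{-1}$ for invertible $T$.

The first lemma is a version of Euler's classical theorem on the axis of a rotation.

**(2.1) Lemma.** *Let $Q\in O_n$ satisfy $\det(-Q)=-1$, and let $B=\operatorname{adj}(I-Q)$. Then $B\succeq0$ and $BQ=B$.*

*Proof.* The polynomial $\det(tI-Q)$ equals $-1$ at $t=0$ and is positive for large $t$. So $Q$ has a positive eigenvalue, which must be $1$. After an orthogonal change of basis, we may assume that $Q=\operatorname{diag}(1,R)$ with $R\in O_{n-1}$. The first row and the first column of $I-Q$ are then zero, so

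$$B=\operatorname{diag}(\beta,0,\dots,0),\qquad\text{where}\quad\beta=\det(I-R).$$

Hence $BQ=B$. The monic polynomial $\det(tI-R)$ has no roots $t>1$, so $\beta\ge0$. ∎

Next, we adjust the permutation matrices so that they all have the same determinant. For $\sigma\in S_n$, define $\hat\sigma\in O_n$ by

$$\hat\sigma x=\sigma x\quad\text{for}\quad x\in H\qquad\text{and}\qquad\hat\sigma v=(\operatorname{sgn}\sigma)\,v.$$

The map $\sigma\mapsto\hat\sigma$ is a homomorphism, and $\det\hat\sigma=(\operatorname{sgn}\sigma)\det\sigma=1$.

**(2.2) Lemma.** *Let $f$ be an alternating $k$-linear form on $\mathbb R^n$, where $1\le k\le n-1$. Then*

$$\sum_{\sigma\in S_n}f(\hat\sigma x_1,\dots,\hat\sigma x_k)=0\qquad\text{for all}\quad x_1,\dots,x_k\in\mathbb R^n.$$

*Proof.* Denote the sum by $g(x_1,\dots,x_k)$. The form $g$ is alternating, and it is invariant under $\hat\tau$ for every $\tau\in S_n$.

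Let $p_i=e_i-v/n\in H$, so that $\hat\tau p_i=p_{\tau(i)}$ and $p_1+\dots+p_n=0$. The vectors $v,p_1,\dots,p_n$ span $\mathbb R^n$. Hence it suffices to show that $g$ vanishes on any $k$ distinct vectors from this list.

If $v$ is one of them, then at most $n-2$ of the $p_i$ occur. Let $\tau$ transpose two indices that do not occur. Then $\hat\tau$ negates $v$ and fixes the other arguments. So the value of $g$ equals its own negative and is $0$.

If $v$ is not one of them and $k\ge2$, let $\tau$ transpose two indices that do occur. Then $\hat\tau$ exchanges two arguments and fixes the others, so again the value is $0$.

Finally, if $k=1$, the numbers $g(p_1),\dots,g(p_n)$ are equal and add up to $0$. ∎

**(2.3) Corollary.** *For every $n\times n$ matrix $W$,*

$$\frac1{n!}\sum_{\sigma\in S_n}\operatorname{adj}(I-W\hat\sigma)=I.$$

*Proof.* The $j$th column of $I-W\hat\sigma$ is $e_j-W\hat\sigma e_j$. Expand an entry of the adjugate by multilinearity in the $n-1$ columns on which it depends. The term that takes $e_j$ from each column is the corresponding entry of $\operatorname{adj}I=I$. Every other term equals $f(\hat\sigma e_{j_1},\dots,\hat\sigma e_{j_k})$, where $1\le k\le n-1$ and $f$ is an alternating form that does not depend on $\sigma$. By Lemma 2.2, its sum over $\sigma$ is $0$. ∎

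## 3. Proof of Theorem 1.5

Define $W\in O_n$ by

$$Wx=Ux\quad\text{for}\quad x\in H\qquad\text{and}\qquad Wv=\pm Uv.$$

The two signs give opposite determinants, and we choose the one for which $\det(-W)=-1$. Let

$$A_\sigma=\frac1{n!}\operatorname{adj}\bigl(I-W\hat\sigma^{-1}\bigr). \tag{3.1}$$

As $\sigma$ runs over $S_n$, so does $\sigma^{-1}$. Hence $\sum_\sigma A_\sigma=I$ by Corollary 2.3.

Since $\det\hat\sigma=1$, Lemma 2.1 applies to $Q=W\hat\sigma^{-1}$. It gives $A_\sigma\succeq0$ and $A_\sigma W=A_\sigma\hat\sigma$. Restricted to $H$, the last equation reads

$$A_\sigma Ux=A_\sigma\sigma x\qquad\text{for all}\quad x\in H. \tag{3.2}$$

Summing over $\sigma$, we get $Ux=Ax$ for all $x\in H$, where $A=\sum_\sigma A_\sigma\sigma$. ∎

## 4. Proof of Theorem 1.2

Take $A$ from Theorem 1.5 and let $w=Uv-v$. Since $Av=\sum_\sigma A_\sigma v=v$, the matrix $U-A$ maps $v$ to $w$. It also vanishes on $H$. Therefore $U-A=\frac1nwv^T$, that is, every column of $U-A$ equals $w/n$. Using $\|Uv\|=\|v\|=\sqrt n$, we obtain

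$$\|U-A\|_\infty=\frac{\|w\|_\infty}{n}\le\frac{\sqrt n+1}{n}\qquad\text{and}\qquad\|U-A\|_F=\frac{\|w\|}{\sqrt n}\le2. \tag{4.1}$$

∎

## 5. Concluding remarks

For every $U$, the matrix $A$ is a best approximation in both norms. Indeed, any $A'$ of the form (1.1.1) satisfies $(U-A')v=w$, and hence

$$\|U-A'\|_\infty\ge\frac{\|w\|_\infty}{n}\qquad\text{and}\qquad\|U-A'\|_F\ge\frac{\|w\|}{\sqrt n}.$$

These are the values in (4.1). The Frobenius bound of Theorem 1.2 is attained by $U=-I$, and the entry-wise bound by any $U$ with $Uv=-\sqrt n\,e_1$.

At most $n(n+1)/2$ permutations are needed. The identity matrix lies in the convex cone generated by the symmetric matrices (3.1). By Carathéodory's theorem for cones, $I=\sum_\sigma\lambda_\sigma A_\sigma$ for some $\lambda_\sigma\ge0$, of which at most $n(n+1)/2$ are non-zero. Since (3.2) holds for each $\sigma$ separately, the weights $\lambda_\sigma A_\sigma$ produce the same matrix $A$. They have rank at most one, by the proof of Lemma 2.1.

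The randomized rounding of [Ba05], and the estimate for it in Theorem 1.6 there, are of independent interest. The argument above bypasses that estimate and does not reprove it.
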